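\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sdn}{\sigma_{DN}}

\title{Infinite families of isospectral planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a continuous isospectral deformation of a bounded, simply connected planar domain with mixed Dirichlet--Neumann conditions, and arbitrarily large isospectral families of simple polygons with one Neumann side. We also show that continuum many non-congruent Jordan domains can have the same discrete Neumann spectrum. A similar statement holds for the Dirichlet condition if unbounded domains are allowed.
\end{abstract}

\section{Introduction}\label{sec:intro}

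Kac \cite{Kac} asked whether a planar domain is determined by the eigenvalues of its Laplacian. Gordon, Webb and Wolpert \cite{GWW} showed that it is not, by an extension of Sunada's method \cite{Sun}. Further pairs were found in \cite{BCDS}; see \cite{GT} for a survey. It is then natural to ask how many connected planar domains can share a spectrum, and whether a domain can be deformed continuously while its spectrum stays fixed (see \cite{Zel}). Such deformations exist for closed manifolds of higher dimension \cite{GW}. In the plane, all the examples known to us with the pure Dirichlet or the pure Neumann condition are pairs.

Levitin, Parnovski and Polterovich \cite{LPP}, following \cite{JLNP}, studied the question for mixed conditions. Their main theorem produces an isospectral pair from a block with two straight sides, and by applying it in two perpendicular directions they obtained four isospectral planar domains. Their families of $2^n$ domains live in dimension $n$. The construction was explained and extended through representation theory in \cite{BPB,PB}, where one also finds continuous isospectral families of quantum graphs. Herbrich \cite{Her} obtained arbitrarily long isospectral tuples of tiled manifolds, which are not required to embed in the plane. As far as we know, four has remained the record for connected planar domains.

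We consider the problem
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial_D\Omega,\qquad \partial u/\partial n=0\ \text{ on }\partial_N\Omega,
\]
where $\partial_D\Omega$ and $\partial_N\Omega$ are complementary finite unions of boundary arcs. It is defined by the form $\int|\nabla u|^2$ on the space $V(\Omega)$ of functions in $H^1(\Omega)$ whose trace vanishes on $\partial_D\Omega$. Its spectrum, with multiplicities, is denoted by $\sdn(\Omega)$. We use the same notation for flat surfaces. If $\Omega$ has a slit, the two banks count as different parts of the boundary.

We show that there is no bound on the number of planar domains with a given spectrum. Section~\ref{sec:basic} gives a continuous isospectral deformation of a rectangle with slits. Section~\ref{sec:main} contains the general construction, which extends the main theorem of \cite{LPP}. In section~\ref{sec:more} we deduce that there are arbitrarily large isospectral families of polygons without slits. In section~\ref{sec:pure} we dispense with both slits and mixed conditions, by a different method which uses no transplantation. The case of bounded domains with the pure Dirichlet condition is not settled here; see section~\ref{sec:open}.

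\section{A basic example}\label{sec:basic}

Fix $0<w<L$. For $0\le t\le L-w$ let
\[
\Omega_t=\big((0,L)\times(-1,1)\big)\setminus\big(([0,t]\cup[t+w,L])\times\{0\}\big).
\]
This simply connected domain consists of two rectangles which communicate through a window of length $w$. Impose the Neumann condition on $\{0,L\}\times(0,1)$ and the Dirichlet condition on the rest of the boundary, including the slits (Figure~\ref{fig:window}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s/\a in {0/0.4,5.5/1.3}{
\begin{scope}[xshift=\s cm]
\draw[red,very thick] (0,1)--(4,1) (0,0)--(0,-1)--(4,-1)--(4,0)
 (0,0)--(\a,0) ({\a+1},0)--(4,0);
\draw[blue,very thick,dashed] (0,0)--(0,1) (4,0)--(4,1);
\end{scope}}
\end{tikzpicture}
\caption{Two of the domains $\Omega_t$. Solid lines are Dirichlet, dashed lines are Neumann.}\label{fig:window}
\end{figure}

\begin{thm}\label{thm:basic}
The spectrum $\sdn(\Omega_t)$ does not depend on $t$. The domains $\Omega_t$ with $0\le t\le (L-w)/2$ are pairwise non-congruent.
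\end{thm}

\begin{proof}
Let $C_t$ be the flat cylinder $(\R/2L\Z)\times(0,1)$ with the Neumann condition on $B=(t,t+w)\times\{0\}$ and the Dirichlet condition on the rest of its boundary. A rotation takes $C_0$ to $C_t$, so it is enough to prove that $\sdn(\Omega_t)=\sdn(C_t)$.

Put $K=(0,L)\times(0,1)$ and $A=\{0,L\}\times(0,1)$, and let $\Gamma=\partial K\setminus(A\cup B)$. Describe a function $F$ on the cylinder by the two functions $f(x,y)=F(x,y)$ and $g(x,y)=F(-x,y)$ on $K$. Then $F\in V(C_t)$ if and only if $f,g\in H^1(K)$ and
\[
f=g\ \text{ on }A,\qquad g=0\ \text{ on }B,\qquad f=g=0\ \text{ on }\Gamma .
\]
In terms of $u_\pm=(f\pm g)/\sqrt2$ these conditions read
\[
u_-=0\ \text{ on }A,\qquad u_+=u_-\ \text{ on }B,\qquad u_+=u_-=0\ \text{ on }\Gamma .
\]
They say exactly that the function $u$, equal to $u_+(x,y)$ for $y>0$ and to $u_-(x,-y)$ for $y<0$, belongs to $V(\Omega_t)$. Thus $F\mapsto u$ is a linear bijection $V(C_t)\to V(\Omega_t)$. It preserves the $L^2$ norm and the Dirichlet integral, so the two operators are unitarily equivalent.

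Finally, a congruence preserves the unordered pair $\{t,L-w-t\}$ of slit lengths.
\end{proof}

\section{The main construction}\label{sec:main}

The argument above compares all the domains with one auxiliary surface. That surface need not be planar, and it has many reflections, which need not respect its boundary conditions. We now state this in general. Relations between parts of a boundary are understood up to finitely many points.

Let $M$ be a compact flat surface with piecewise smooth Lipschitz boundary, divided into $\partial_DM$ and $\partial_NM$. We call an open set $K\subset M$ a \emph{block} of $M$ if there is an isometric involution $\rho$ of $M$ with the following properties.
\begin{itemize}
\item[(i)] The interior of $M$ is the disjoint union of $K$, $\rho K$ and a finite union $A$ of segments fixed pointwise by $\rho$.
\item[(ii)] There is no $x\in\partial K\cap\partial_DM$ with $\rho x\in\partial_NM$. Hence $\partial K\cap\partial M$ splits into the set $\Gamma_D$ where $x,\rho x\in\partial_DM$, the set $\Gamma_N$ where $x,\rho x\in\partial_NM$, and the set $B$ where $x\in\partial_NM$ and $\rho x\in\partial_DM$.
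\item[(iii)] $K$ is isometric to a Lipschitz open subset of the half-plane $\{y>0\}$, in such a way that $B$ becomes a finite union of open segments of the line $\{y=0\}$.
\end{itemize}
Identify $K$ with this planar set, and let $T(x,y)=(x,-y)$. We associate with the block the planar problem
\[
\Omega(K)=K\cup B\cup TK,\qquad
\partial_N\Omega(K)=A\cup\Gamma_N\cup T\Gamma_N,\qquad
\partial_D\Omega(K)=TA\cup\Gamma_D\cup T\Gamma_D .
\]
Segments of $\partial K$ which lie on $\{y=0\}$ outside $B$ become slits. The set $A$ need not lie on one line.

\begin{thm}\label{thm:main}
For every block $K$ of $M$ we have $\sdn(\Omega(K))=\sdn(M)$. In particular, the planar problems associated with all the blocks of $M$ are mutually isospectral.
\end{thm}

\begin{proof}
For a function $F$ on $M$ put $f=F|_K$, $g=(F\circ\rho)|_K$ and $u_\pm=(f\pm g)/\sqrt2$. By (i) and (ii), $F\in V(M)$ if and only if $f,g\in H^1(K)$, $f=g$ on $A$, $g=0$ on $B$, and $f=g=0$ on $\Gamma_D$. Equivalently, $u_\pm\in H^1(K)$, $u_-=0$ on $A$, $u_+=u_-$ on $B$, and $u_\pm=0$ on $\Gamma_D$. By (iii), this means that the function equal to $u_+$ on $K$ and to $u_-\circ T$ on $TK$ belongs to $V(\Omega(K))$. The substitution $(f,g)\mapsto(u_+,u_-)$ is orthogonal, so it preserves the $L^2$ norm and the Dirichlet integral.
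\end{proof}

For a planar $M$ and a single block this is the main theorem of \cite{LPP}. The substitution $f\pm g$ is taken from there, and is an instance of the transplantation method of \cite{Bus,Ber}. What we add is the freedom to take $M$ non-planar and to vary the block while $M$ stays fixed.

\section{Further examples}\label{sec:more}

\noindent\textbf{Example 1. Arbitrarily many polygons without slits.} Here $M$ is a regular polygon with one Neumann side.

\begin{thm}\label{thm:polygons}
For every $N\ge2$ there are $N+1$ pairwise non-congruent, mutually isospectral simple polygons. Each has at most $2N+2$ sides, with the Neumann condition on one side and the Dirichlet condition on all the others.
\end{thm}

\begin{proof}
Let $m=2N+1$, let $P$ be the regular polygon with vertices $v_j=e^{2\pi ij/m}$, and let $K$ be the part of $P$ above the real axis. For $1\le j\le N$ let $M_j$ be $P$ with the Neumann condition only on the side $e_j=(v_{j-1},v_j)$. The problems $M_j$ are congruent to one another.

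The set $K$ is a block of $M_j$. The involution is complex conjugation, $A$ is the horizontal side of $K$, $B=e_j$ and $\Gamma_N=\emptyset$. The associated domain $Q_j$ is obtained by doubling $K$ across $e_j$. Since $K$ is a convex polygon with $N+2$ sides, $Q_j$ is a simple polygon with $2N+2$ sides. Its only Neumann side is $A$. By Theorem~\ref{thm:main}, the problems $M_1,Q_1,\dots,Q_N$ are isospectral.

The angles of $K$ are $\pi/2-\pi/m$ at $v_0$, the obtuse angle $\pi-2\pi/m$ at $v_1,\dots,v_N$, and one right angle. Each $Q_j$ has a reflex angle at $v_j$, so it is not congruent to $P$. The polygon $Q_1$ has no acute angle. For $j\ge2$ the polygon $Q_j$ has exactly two acute angles, at $v_0$ and at its mirror image. The distance between these two points is
\[
2\Big(\cos\frac{\pi}{m}-\cos\frac{(2j-1)\pi}{m}\Big),
\]
which is strictly increasing in $j$.
\end{proof}

\noindent\textbf{Example 2. One spectrum and $0,1,\dots,n-1$ holes.} Let $M$ be the cylinder $(\R/2n\Z)\times[0,1]$, with the Neumann condition exactly on the intervals $I_i=(i-\frac14,i+\frac14)\times\{0\}$, $0\le i<n$. For $0\le j<n$ put $c=(j-1)/2$ and
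\[
\rho(x,y)=(2c-x,y),\qquad K_j=(c,c+n)\times(0,1).
\]
The reflection $\rho$ permutes $I_0,\dots,I_{j-1}$. The other intervals lie on $\partial K_j$ and are mapped into $\partial_DM$. So $K_j$ is a block with $B=I_j\cup\dots\cup I_{n-1}$. The domain $\Omega(K_j)$ is connected and has $n-j-1$ holes, namely the slits between consecutive windows. These $n$ domains are isospectral and no two of them are homeomorphic.

\medskip
\noindent\textbf{Example 3. A deformation which tears a drum in two.} The family of section~\ref{sec:basic} can be continued to $-w/2\le t<0$. For such $t$ the rectangle $(0,L)\times(0,1)$ is still a block of $C_t$, now with $\Gamma_N=(0,|t|)\times\{0\}$ and $B=(|t|,w-|t|)\times\{0\}$. As $t$ decreases the window shrinks, and at $t=-w/2$ the domain falls into two components. The spectrum is constant throughout.

\section{Pure boundary conditions}\label{sec:pure}

On an arbitrary open set, the Neumann and Dirichlet Laplacians are defined by the form $\int|\nabla u|^2$ on $H^1$ and on $H^1_0$, respectively.

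\begin{thm}\label{thm:pure}
\begin{itemize}
\item[\rm(N)] There are continuum many pairwise non-congruent bounded Jordan domains whose Neumann Laplacians have the same purely discrete spectrum. The boundary of each is locally piecewise smooth away from one point.
\item[\rm(D)] There are continuum many pairwise non-congruent simply connected planar domains, not necessarily bounded, whose Dirichlet Laplacians have the same purely discrete spectrum. Their boundaries are locally Lipschitz and locally piecewise smooth.
\end{itemize}
In both cases all the eigenvalues are simple.
\end{thm}

We match the spectra on longer and longer intervals. An eigenvalue which one domain has and another lacks is supplied to the second by a weakly attached appendage. The error this causes is then removed exactly by bending a side near a corner.

Weakly coupled pieces and a topological correction argument were used by Colin de Verdi\`ere \cite{CdV} to prescribe finitely many eigenvalues. Domains with infinitely many such pieces were used by Hempel, Seco and Simon \cite{HSS} to prescribe the essential spectrum; see also \cite{BK}. The splitting of multiple eigenvalues by small perturbations is classical \cite{Uhl}, and a generic independence result related to Lemma~\ref{lem:indep} appears in \cite{PS}.

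\subsection{Admissible domains}

We treat the cases (N) and (D) together. For $h\in C_0^\infty(0,\frac12)$ with $\|h'\|_\infty<1$ let
\[
P_h=\{(x,y):0<x<1,\ h(x)<y<x\tan1\}.
\]
Near the origin this is a sector with angle one radian. An \emph{admissible} domain is obtained from some $P_h$ by attaching finitely many \emph{appendages}, one after another.
\begin{itemize}
\item[(N)] The $i$-th appendage is a tooth $[1,1+\ell)\times\{|y-y_i|<\varepsilon/2\}$, where $y_i=\frac12+2^{-i}$ and $\varepsilon<2^{-i-1}$.
\item[(D)] If the domain built so far ends on the right at $x=X$, the next appendage consists of a passage $[X,X+1]\times\{|y-1|<\varepsilon/2\}$ and a room $R=(X+1,X+1+\ell)\times\{|y-1|<d/2\}$. Here $\varepsilon$ is less than $1$, than $d$, and than the height of the previous room, if there is one.
\end{itemize}
Each appendage has its own parameters. Admissible domains are bounded, simply connected and Lipschitz. We write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues, omitting the zero eigenvalue in case (N). For other domains the same symbols denote the corresponding min--max values.

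Suppose that $\Omega$ and $\tilde\Omega$ differ only in the function $h$ and in the length $\ell$ of the last appendage. Map one onto the other affinely on each vertical segment of $P_h$, by a horizontal stretch on the last tooth or room, and by the identity elsewhere. Since $|h(x)-\tilde h(x)|\le x\|h'-\tilde h'\|_\infty$ and $\tan1>1$, the derivative of this map on $P_h$, and that of its inverse, differ from the identity by $O(\|h'-\tilde h'\|_\infty)$. The min--max principle gives
\begin{equation}\label{eq:compare}
\Big|\log\frac{\lambda_j(\tilde\Omega)}{\lambda_j(\Omega)}\Big|\le C\Big(\|h'-\tilde h'\|_\infty+\Big|\log\frac{\tilde\ell}{\ell}\Big|\Big)
\end{equation}
for all $j$, with an absolute constant $C$. This remains true if $\tilde h$ is only a $C^1$ limit of functions as above.

\subsection{Adjusting finitely many eigenvalues}

Let $\Omega$ be admissible, and choose $x_0\in(0,\frac12)$ with $h=0$ on $(0,x_0)$. For a real eigenfunction $u$ with eigenvalue $\lambda>0$ and for $0<x<x_0$ put
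\[
q_u(x)=\lambda u(x,0)^2-(\partial_xu(x,0))^2\quad\text{in case (N)},\qquad
q_u(x)=(\partial_yu(x,0))^2\quad\text{in case (D)}.
\]

\begin{lem}\label{lem:indep}
Let $u_1,\dots,u_k$ be eigenfunctions with distinct positive eigenvalues. Then $q_{u_1},\dots,q_{u_k}$ are linearly independent on $(0,x_0)$. If $E$ is the eigenspace of a further positive eigenvalue and $\dim E\ge2$, there are orthonormal $u,v\in E$ such that $q_{u_1},\dots,q_{u_k},q_u-q_v$ are linearly independent.
\end{lem}

\begin{proof}
Near the origin, separation of variables gives the Fourier--Bessel expansion (see, for example, \cite{JM})
\[
u=\sum_{n\ge0}c_nJ_{n\pi}(\sqrt\lambda\,r)\cos n\pi\theta\quad\text{(N)},\qquad
u=\sum_{n\ge1}c_nJ_{n\pi}(\sqrt\lambda\,r)\sin n\pi\theta\quad\text{(D)}.
\]
Since $u$ is analytic in the connected set $\Omega$, some $c_n$ is non-zero. Call the least such $n$ the \emph{order} of $u$.

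For a small fixed $r_0$ the numbers $c_nJ_{n\pi}(\sqrt\lambda\,r_0)$ are Fourier coefficients, and so are bounded. The power series of the Bessel functions then shows that the terms with $n\ge m$ contribute $O(r^{m\pi})$ to $u$ and $O(r^{m\pi-1})$ to $\nabla u$. Hence, if $u$ has order $n$, then $q_u$ has an asymptotic expansion as $x\to0$ in the powers $x^{N\pi+2i-2}$, with integers $N\ge2n$ and $i\ge0$. Because $\pi$ is irrational, the exponent determines $N$ and $i$. The terms with $N=2n$ add up to $c_n^2\lambda\Psi_n(\sqrt\lambda\,x)$, where
\[
\Psi_n(z)=J_{n\pi}(z)^2-J_{n\pi}'(z)^2\quad\text{(N)},\qquad
\Psi_n(z)=\big(n\pi J_{n\pi}(z)/z\big)^2\quad\text{(D)}.
\]
The function $\Psi_n$ is not identically zero and has infinitely many positive zeros. (In case (N) it is negative at the positive zeros of $J_{n\pi}$ and positive at those of $J_{n\pi}'$.) Therefore infinitely many coefficients of the series $\Psi_n(z)=\sum_ia_iz^{2n\pi+2i-2}$ are non-zero.

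Suppose that $\sum b_jq_{u_j}=0$ is a non-trivial relation, and let $n$ be the least order of a function $u_j$ with $b_j\neq0$. The terms with $N=2n$ give
\[
\sum_j\gamma_j\kappa_j^{\,n\pi+i}=0\quad\text{for infinitely many }i .
\]
Here the sum runs over the $u_j$ of order $n$ with $b_j\ne0$, the numbers $\kappa_j$ are their eigenvalues, and $\gamma_j=b_jc_n(u_j)^2\ne0$. This is impossible, since the largest $\kappa_j$ dominates as $i\to\infty$.

For the second statement, take a plane in $E$ and let $n_0$ be the least order of its non-zero elements. Choose an orthonormal basis $u,v$ of this plane with $c_{n_0}(v)=0$. Then $v$ has larger order than $u$. In a relation which involves $q_u-q_v$, the function $q_v$ therefore does not contribute to the terms with the least $N$, and the same argument applies.
\end{proof}

We use the following standard facts from perturbation theory \cite{Kato,Hen}. Replace $h$ by $h+\sum p_i\phi_i$, where $\phi_i\in C_0^\infty(0,x_0)$. Simple eigenvalues are analytic in $p$ near $0$. Along an analytic curve $p(s)$ with $p(0)=0$ and initial velocity $\phi=\sum p_i'(0)\phi_i$, an eigenvalue with eigenspace $E$ continues as $\dim E$ analytic branches. By Hadamard's formula, their derivatives at $s=0$ are the eigenvalues of the quadratic form
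\begin{equation}\label{eq:hadamard}
u\mapsto\int\phi\,q_u\,dx\qquad\text{on }E\subset L^2(\Omega).
\end{equation}
From now on, smallness of a change of $h$ refers to the $C^\infty$ topology.

\begin{lem}\label{lem:tune}
Let $\Omega$ be admissible, and let $\lambda_1,\dots,\lambda_k$ be simple, where $k\ge0$.
\begin{itemize}
\item[\rm(a)] There are $\phi_1,\dots,\phi_k$ such that the map $p\mapsto(\lambda_1,\dots,\lambda_k)$ is a diffeomorphism near $p=0$.
\item[\rm(b)] There are arbitrarily small non-zero changes of $h$ which preserve $\lambda_1,\dots,\lambda_k$.
\item[\rm(c)] There are arbitrarily small changes of $h$ which preserve $\lambda_1,\dots,\lambda_k$ and make $\lambda_{k+1}$ simple.
\end{itemize}
\end{lem}

\begin{proof}
Let $u_1,\dots,u_k$ be the normalised eigenfunctions. By Lemma~\ref{lem:indep} there are $\phi_i\in C_0^\infty(0,x_0)$ with $\int\phi_iq_{u_j}=\delta_{ij}$. By \eqref{eq:hadamard} the differential of the map in (a) is then the identity.

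Take any non-zero $\phi_0\in C_0^\infty(0,x_0)$ orthogonal to $q_{u_1},\dots,q_{u_k}$. The implicit function theorem gives analytic functions $p_i(s)=O(s^2)$ such that $\lambda_1,\dots,\lambda_k$ are constant along the curve $h+s\phi_0+\sum p_i(s)\phi_i$. This proves (b).

If $\lambda_{k+1}$ is multiple, take $u,v$ in its eigenspace as in Lemma~\ref{lem:indep}, and require in addition that $\int\phi_0(q_u-q_v)\ne0$. The form \eqref{eq:hadamard} with $\phi=\phi_0$ is then not a multiple of $\|\cdot\|^2$. So for small $s\ne0$ the multiplicity of $\lambda_{k+1}$ is strictly smaller. The new domain is admissible, and finitely many repetitions prove (c).
\end{proof}

\subsection{Inserting an eigenvalue}

Call an admissible domain \emph{$\Lambda$-simple} if $\Lambda$ is not an eigenvalue and all the eigenvalues in $(0,\Lambda)$ are simple. Denote the set of these eigenvalues by $\Sigma_\Lambda(\Omega)$.

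\begin{lem}\label{lem:insert}
Let $\Omega$ be $\Lambda$-simple and let $\mu\in(\Lambda/2,\Lambda)\setminus\Sigma_\Lambda(\Omega)$. By changing $h$ arbitrarily little and attaching one appendage with arbitrarily small $\varepsilon$, one can obtain a $\Lambda$-simple domain $\Omega'$ with
\[
\Sigma_\Lambda(\Omega')=\Sigma_\Lambda(\Omega)\cup\{\mu\}.
\]
In case (N) the new tooth has length at most $\pi/\sqrt\mu$.
\end{lem}

\begin{proof}
Let $G$ be any admissible domain, and let $G_\varepsilon$ be $G$ with one more appendage, whose parameters other than $\varepsilon$ are fixed. Let $H$ be the Dirichlet Laplacian of the new room $R$ in case (D). In case (N), let $H$ be $-d^2/dx^2$ on $(0,\ell)$ with the Dirichlet condition at $0$ and the Neumann condition at $\ell$. We claim that, as $\varepsilon\to0$, the ordered eigenvalues of $G_\varepsilon$ converge to those of $(-\Delta_G)\oplus H$. Limits of this kind are well known (see \cite{Arr}), and we include the short proof.

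In case (D) the upper bound follows from $G\cup R\subset G_\varepsilon$. For the lower bound, extend the first $j$ orthonormal eigenfunctions of $G_\varepsilon$ by zero. Along a subsequence of any sequence $\varepsilon\to0$, they converge weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal and vanish almost everywhere outside the Lipschitz set $G\cup R$, so they lie in $H_0^1(G\cup R)$. Lower semicontinuity of the Dirichlet integral and the min--max principle give the lower bound.

In case (N), for the upper bound use two kinds of test functions: eigenfunctions of $G$ extended to elements of $H^1(\R^2)$, and eigenfunctions of $H$ placed on the tooth, multiplied by $\varepsilon^{-1/2}$ and extended by zero. The $H^1$ norms on the tooth of the functions of the first kind tend to zero, and hence so do the cross terms. For the lower bound, let $u_\varepsilon$ be one of the first $j$ orthonormal eigenfunctions, the constant included, and put
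\[
v_\varepsilon(x,s)=\varepsilon^{1/2}u_\varepsilon(1+x,y_i+\varepsilon s),\qquad 0<x<\ell,\quad |s|<\tfrac12 .
\]
The pairs $(u_\varepsilon|_G,v_\varepsilon)$ are bounded in $H^1$, and $\|\partial_sv_\varepsilon\|=O(\varepsilon)$. Since the trace map $H^1(G)\to L^4(\partial G)$ is bounded,
\[
\int v_\varepsilon(0,s)^2\,ds=\int_{|y-y_i|<\varepsilon/2}u_\varepsilon(1,y)^2\,dy=O(\varepsilon^{1/2}).
\]
So along a subsequence the pairs converge, weakly in $H^1$ and strongly in $L^2$, to orthonormal elements of the form domain of $(-\Delta_G)\oplus H$. We conclude as before, and the claim is proved.

Now put $\ell_0=\pi/(2\sqrt\mu)$ in case (N), and $\ell_0=d=\pi\sqrt{2/\mu}$ in case (D). The lowest eigenvalue $\nu(\ell)$ of $H$ satisfies $\nu(\ell_0)=\mu$ and $\nu'(\ell_0)\ne0$. At $\ell=\ell_0$ the second eigenvalue of $H$ is $9\mu$ or $5\mu/2$, which exceeds $\Lambda$.

Let $k=|\Sigma_\Lambda(\Omega)|$, and let $G=G(p)$ be the family from Lemma~\ref{lem:tune}(a). Let $F_\varepsilon(p,\ell)$ and $F_0(p,\ell)$ be the ordered lists of the first $k+1$ positive eigenvalues of $G_\varepsilon$ and of $(-\Delta_G)\oplus H$. On a sufficiently small closed ball $\mathcal B$ centred at $(0,\ell_0)$, the list $F_0$ is a fixed rearrangement of $(\lambda_1(G),\dots,\lambda_k(G),\nu(\ell))$, and the next eigenvalue exceeds $\Lambda$. We may thus assume that $F_0$ maps $\mathcal B$ homeomorphically onto a neighbourhood of $F_0(0,\ell_0)$.

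By \eqref{eq:compare}, the functions $\log\lambda_j(G_\varepsilon)$ are Lipschitz on $\mathcal B$ uniformly in $\varepsilon$. The convergence in the claim is therefore uniform on $\mathcal B$. For small $\varepsilon$, Brouwer's theorem shows that the continuous map $F_\varepsilon$ takes the value $F_0(0,\ell_0)$ at some point of $\mathcal B$, while $\lambda_{k+2}(G_\varepsilon)>\Lambda$ on all of $\mathcal B$. This point gives $\Omega'$. Both $\mathcal B$ and $\varepsilon$ can be taken as small as we wish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pure}}

\emph{The induction.} We construct numbers $\Lambda_n\to\infty$ and families $\mathcal F_n$ of $2^n$ domains, all $\Lambda_n$-simple and all with the same set $\Sigma_n$ of eigenvalues in $(0,\Lambda_n)$. Start with $\mathcal F_0=\{P_0\}$ and any $\Lambda_0\in(0,\lambda_1(P_0))$. Pass from $\mathcal F_n$ to $\mathcal F_{n+1}$ in three steps.
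\begin{enumerate}
\item Replace each domain by two: the domain itself, and a different one given by Lemma~\ref{lem:tune}(b) with $k=|\Sigma_n|$. Make the change so small that no eigenvalue reaches $\Lambda_n$.
\item Choose $\Lambda_{n+1}\in(\frac32\Lambda_n,2\Lambda_n)$ outside the spectra of these domains. Apply Lemma~\ref{lem:tune}(c) with $k=|\Sigma_n|,|\Sigma_n|+1,\dots$ until each domain is $\Lambda_{n+1}$-simple. Make the changes so small that no eigenvalue reaches $\Lambda_n$ or $\Lambda_{n+1}$. Then finitely many applications suffice.
\item Let $\Sigma_{n+1}$ be the union of the sets $\Sigma_{\Lambda_{n+1}}(\Omega)$ over the resulting domains. The elements of $\Sigma_{n+1}$ which a given domain lacks lie in $(\Lambda_n,\Lambda_{n+1})\subset(\Lambda_{n+1}/2,\Lambda_{n+1})$. Insert them one at a time by Lemma~\ref{lem:insert}.
\end{enumerate}
We have $\Sigma_{n+1}\cap(0,\Lambda_n)=\Sigma_n$. All admissible domains contain a fixed disc, so for each $j$ their eigenvalues $\lambda_j$ are uniformly bounded. Hence $\bigcup_n\Sigma_n$ is an infinite sequence $\mu_1<\mu_2<\dots$ tending to infinity.

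In case (N), for each $n\ge1$ there is $\delta_n>0$ such that for all $\Omega\in\mathcal F_n$ and all bounded domains $G$,
\begin{equation}\label{eq:upper}
\operatorname{Area}(G\,\triangle\,\Omega)<\delta_n\quad\Longrightarrow\quad\lambda_j(G)\le\lambda_j(\Omega)+1/n\quad\text{for }j\le n .
\end{equation}
To see this, extend the first $n+1$ eigenfunctions of $\Omega$ to elements of $H^1(\R^2)$ and use them as test functions on $G$.

We impose three smallness conditions along every line of descent.
\begin{itemize}
\item[(S1)] Between $\mathcal F_n$ and $\mathcal F_{n+1}$, the changes of $h$ have total $C^{n+1}$ norm at most $2^{-n-2}$.
\item[(S2)] If step 1 creates two functions $h$ at uniform distance $\eta$, the later changes of either have total uniform norm at most $\eta/3$.
\item[(S3)] In case (N), the changes made after $\mathcal F_n$ affect a set of area at most $\delta_n/2$.
\end{itemize}
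At any moment only finitely many of these conditions are in force. Each change can be made small enough to use less than half of every remaining allowance, so all the conditions can be met.

\medskip
\emph{The limit domains.} Consider a line of descent $\Omega_n\in\mathcal F_n$, with functions $h_n$. By (S1), $h_n$ converges in $C^\infty[0,1]$ to some $h$ with $\|h'\|_\infty\le\frac12$. Let $\Omega_n'$ be $\Omega_n$ with $h_n$ replaced by $h$, and let $\Omega_\infty$ be the union of the increasing sequence $\Omega_n'$. For fixed $j$ we have $\lambda_j(\Omega_n)=\mu_j$ when $n$ is large, so \eqref{eq:compare} gives $\lambda_j(\Omega_n')\to\mu_j$.

In case (D), $C_0^\infty(\Omega_\infty)=\bigcup_nC_0^\infty(\Omega_n')$. Hence $\lambda_j(\Omega_\infty)=\lim\lambda_j(\Omega_n')=\mu_j$.

In case (N), \eqref{eq:upper} and (S3) give $\lambda_j(\Omega_\infty)\le\mu_j$. Conversely, let $E\subset H^1(\Omega_\infty)$ have dimension $j+1$. For large $n$ restriction to $\Omega_n'$ is injective on $E$, and the Rayleigh quotients over $\Omega_n'$ converge uniformly on $E\setminus\{0\}$ to the Rayleigh quotient over $\Omega_\infty$. The maximum of the latter is thus at least $\lim\lambda_j(\Omega_n')=\mu_j$. So again $\lambda_j(\Omega_\infty)=\mu_j$.

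Since the min--max values tend to infinity, the spectrum of $\Omega_\infty$ is discrete. It consists of the simple eigenvalues $\mu_j$, together with $0$ in case (N).

In case (N) the teeth have disjoint closures. If there are infinitely many, their lengths tend to zero by Lemma~\ref{lem:insert}, and they accumulate only at $(1,\frac12)$. So $\partial\Omega_\infty$ is a Jordan curve, locally piecewise smooth away from that point. In case (D), $\Omega_\infty$ is an increasing union of simply connected domains, and a bounded set meets only finitely many appendages. This gives the stated topology and regularity.

\medskip
\emph{Counting congruence classes.} There are continuum many lines of descent. By (S2) they give different functions $h$, and so different sets $\Omega_\infty$. All these sets meet the disc of radius $\frac14$ about $(1,0)$ in the same quarter-disc.

Fix one of them. Consider the points $z$ such that it meets the open disc of radius $\frac14$ about $z$ in a quarter-disc with vertex $z$. Such points are at least $\frac14$ apart, so there are at most countably many. An isometry onto another member of the family sends one of them to $(1,0)$, and at most two isometries do so for each $z$. Thus each congruence class contains at most countably many members, and there are continuum many classes. \qed

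\section{How many drums can sound the same?}\label{sec:open}

There are only continuum many open subsets of the plane, so the families in Theorems~\ref{thm:basic} and~\ref{thm:pure} have the largest possible cardinality. This answers the question for bounded simply connected domains with mixed conditions or with the Neumann condition, and for the Dirichlet condition when boundedness is not required.

We have not found three isospectral \emph{bounded} domains with the pure Dirichlet condition. The room which supplies an eigenvalue $\mu$ in Lemma~\ref{lem:insert} has area of order $1/\mu$, and by the Faber--Krahn inequality no other shape improves this order. Nothing in our construction makes the sum of these areas finite.

We also do not know whether there is an infinite isospectral family of bounded \emph{Lipschitz} domains, even with mixed conditions. The domains of Theorem~\ref{thm:basic} have slits, and the families of Theorem~\ref{thm:polygons} are finite. Finally, the families of Theorem~\ref{thm:pure} are indexed by a Cantor set, and we do not claim a continuous deformation for a pure boundary condition.

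\end{document}
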